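\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\hdot}{\dot{H}^1}
\newcommand{\hdual}{\dot{H}^{-1}}
\newcommand{\EMPH}[1]{\medskip\noindent\textit{#1}.}

\numberwithin{equation}{section}

\title[Radial type II blow-up: an elementary proof]{An elementary proof of the universality of the blow-up profile for radial type II solutions of the energy-critical wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duyckaerts, Kenig and Merle proved that a radial solution of the focusing quintic wave equation on $\RR^3$ which blows up in finite time, with energy norm at most slightly above that of the ground state $W$, splits into a regular solution and a concentrating copy of $\pm W$.

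We give a short proof of this theorem. D'Alembert's formula, Hardy's inequality and two linear Gronwall arguments show that, for every radial type II solution, $\partial_t u$ and $\Delta u+u^5$ have strong limits at the blow-up time. The profile is then identified by an ordinary differential equation. The only result on the nonlinear wave equation that we quote is local existence and uniqueness.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We study real-valued radial solutions of the focusing energy-critical wave equation in three space dimensions,
\begin{equation}
\label{CP}
\left\{
\begin{gathered}
\partial_t^2 u-\Delta u=u^5,\quad (t,x)\in I\times\RR^3,\\
(u,\partial_t u)_{\restriction t=0}=(u_0,u_1)\in\hdot\times L^2,
\end{gathered}
\right.
\end{equation}
where $\hdot=\hdot(\RR^3)$ has norm $\|\nabla f\|_{L^2}$. Let $T_+$ be the right endpoint of the maximal interval of existence. One speaks of \emph{type II blow-up} when $T_+$ is finite although $(u(t),\partial_tu(t))$ is bounded in $\hdot\times L^2$ on $[0,T_+)$.

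The equation has the stationary solutions $\pm W_\lambda$, $\lambda>0$, where
$$
W(x)=\Big(1+\frac{|x|^2}{3}\Big)^{-1/2},\qquad W_\lambda(x)=\frac{1}{\lambda^{1/2}}W\Big(\frac{x}{\lambda}\Big).
$$
Kenig and Merle \cite{KeMe08} showed that there is no blow-up if the supremum of $\|\nabla u(t)\|_{L^2}^2+\|\partial_tu(t)\|_{L^2}^2$ is less than $\|\nabla W\|_{L^2}^2$. Krieger, Schlag and Tataru \cite{KrScTa09} constructed type II solutions which exceed this level by as little as one wishes, and which blow up by concentrating $W$ at the origin. The main theorem of Duyckaerts, Kenig and Merle \cite[Theorem 1]{DKM11} says that close to this level there is no other radial blow-up mechanism. Our purpose is to prove it by elementary means.

\begin{theo}
\label{T:main}
Let $0<\eta_0<\|\nabla W\|_{L^2}^2$. Let $u$ be a radial solution of \eqref{CP} with $T_+<\infty$ and
\begin{equation}
\label{bound}
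\sup_{0\leq t<T_+}\Big(\|\nabla u(t)\|_{L^2}^2+\|\partial_tu(t)\|_{L^2}^2\Big)\leq\|\nabla W\|_{L^2}^2+\eta_0.
\end{equation}
Then one can find a solution $v$ of the equation on an open interval containing $T_+$, a sign $\iota_0\in\{\pm1\}$ and a continuous function $\lambda:(0,T_+)\to(0,\infty)$ for which, as $t\to T_+$,
\begin{gather}
\label{dev_u}
\big\|u(t)-v(t)-\iota_0W_{\lambda(t)}\big\|_{\hdot}+\big\|\partial_tu(t)-\partial_tv(t)\big\|_{L^2}\longrightarrow0,\\
\label{lambda_small}
\frac{\lambda(t)}{T_+-t}\longrightarrow0.
\end{gather}
\end{theo}

In \cite{DKM11} the constant $\eta_0$ is small and not explicit. We will deduce Theorem \ref{T:main} from the next statement, in which $W$ does not appear and the size of the solution is arbitrary.

\begin{theo}
\label{T:limits}
Let $u$ be a radial type II blow-up solution of \eqref{CP}. There is a radial pair $(v_0,v_1)\in\hdot\times L^2$ such that, as $t\to T_+$,
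\begin{gather}
\label{lim_u}
u(t)\rightharpoonup v_0\text{ weakly in }\hdot,\qquad\partial_tu(t)\to v_1\text{ strongly in }L^2,\\
\label{lim_E}
\Delta u(t)+u^5(t)\text{ converges strongly in }\hdual,\\
\label{lim_ext}
\int_{|x|>T_+-t}\frac{|u(t,x)-v_0(x)|^2}{|x|^2}\,dx\longrightarrow0.
\end{gather}
\end{theo}

\begin{remark}
The proof of Theorem \ref{T:main} in \cite{DKM11} combines the profile decomposition of Bahouri and G\'erard \cite{BaGe99}, channels of energy, virial identities, and the results of \cite{KeMe08} and \cite{DuMe08}. The same authors later treated nonradial solutions \cite{DKM12a}, and reached the threshold $2\|\nabla W\|_{L^2}^2$ in the radial case \cite[Corollary 3]{DKM12b}. In \cite{DKM13} they obtained the soliton resolution for all radial solutions of \eqref{CP}, which contains Theorem \ref{T:main}. That argument first shows that a nonstationary solution must radiate energy outside a light cone, and then transfers this information to $u$ through nonlinear profiles and perturbation theory.

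Shen \cite{ShenDyn} gave another proof of the resolution, in the framework of exterior solutions and radiation fields. He estimates the distance to a sum of ground states and a free wave by a Strichartz norm of the radiation; see the account in \cite{Shen26}, where he goes on to show that two or more bubbles never occur. For higher dimensions, see \cite{DKM23,JeLa23}.

The works closest to ours are \cite{DKM13} and \cite{ShenDyn}. Both theorems above are consequences of the resolution, so that our contribution is the proof. It requires no profile decomposition for the wave equation, no long-time perturbation theory, no virial identity, and no classification of compact or nonradiative solutions. In particular we neither use nor reprove the classification of compact solutions in \cite[Theorem 2]{DKM11}.
\end{remark}

\begin{remark}
Several ingredients are borrowed. The idea of following the incoming part of $ru$ backward in time and its outgoing part forward in time is the basis of the channel of energy method \cite[Section 4]{DKM11}. Integration of the nonlinearity along characteristics, as in Lemma \ref{L:char}, is classical; see \cite{KeMe11} for its use on compact solutions and \cite[Section 2]{Shen26} for radiation profiles. Radial free waves are bounded by averages of their data in \cite{KlMa93}. Lemmas \ref{L:subtract} and \ref{L:PS} are radial versions of the Brezis--Lieb splitting \cite{BrLi83} and of Struwe's global compactness theorem \cite{St84}; we include their short proofs. The choice of the scale and of the sign in Section \ref{S:proof} is adapted from \cite[Section 8]{DKM11}. What we have not found in the literature is the pair of estimates in Lemmas \ref{L:max} and \ref{L:osc}, and the direct proof of Theorem \ref{T:limits} that they give.
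\end{remark}

Let us describe the argument. Put $r=|x|$ and $w=ru$. Up to translates of two fixed $L^2$ functions, $\partial_rw+\partial_tw$ and $\partial_rw-\partial_tw$ are the integrals of $ru^5$ along the two light rays that leave $(t,r)$ in the direction of increasing $r$. If both rays could be replaced by the half-line on which $t$ is constant, the two integrals would cancel in $\partial_tw$, and the formula for $\partial_rw$ would be an integrated form of the stationary equation, with a convergent source term. The error in this replacement is controlled by the oscillation of $u$ in time outside the light cone with vertex $(t,0)$.

This oscillation is in turn an integral of $\partial_tw$. It therefore satisfies a \emph{linear} Gronwall inequality in the variable $r$, with coefficient $5r\sup_{|s|\leq r}u^4(t+s,r)$. The radial Sobolev inequality bounds the coefficient by $C/r$, which just fails to be integrable. Another Gronwall argument, in the aperture of the cone, shows that the coefficient is in fact integrable, uniformly in $t$, and Theorem \ref{T:limits} follows. Consequently $u(t_n)-v_0$ is a Palais--Smale sequence for the stationary equation along \emph{every} sequence $t_n\to T_+$, and \eqref{bound} leaves room for only one bubble.

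Section \ref{S:prelim} contains the local existence statement and the time-independent facts that we need. Theorem \ref{T:limits} is proved in Section \ref{S:general}, and Theorem \ref{T:main} in Section \ref{S:proof}.

Throughout, radial functions on $\RR^3$ are identified with functions of $r>0$. We write $L^2_r$ for $L^2((0,\infty),dr)$ and $\|\cdot\|$ for its norm, whereas $L^2$ means $L^2(\RR^3)$. Limits as $t\to T_+$ are taken from below.

\section{Preliminaries}
\label{S:prelim}

\subsection{Cauchy problem}
Solutions are understood in the usual strong sense, as in \cite{KeMe08,DKM11}. In particular $(u,\partial_tu)\in C^0(I,\hdot\times L^2)$, and the equation holds in the sense of distributions. We use the local theory in the following standard form (see \cite[Section 2]{KeMe08}).

\begin{prop}
\label{P:local}
Each pair in $\hdot\times L^2$ is the initial value of a unique maximal solution of \eqref{CP}. For each such pair there is $\delta>0$ such that all solutions with data close enough to it in $\hdot\times L^2$ are defined on $[-\delta,\delta]$.
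\end{prop}

\subsection{Radial functions and Hardy's inequality}
If $f\in\hdot$ is radial, then
\begin{equation}
\label{radial}
\|f\|_{\hdot}^2=4\pi\|(rf)'\|^2,\qquad rf(r)=\int_0^r(\rho f)'\,d\rho,\qquad|f(r)|\leq r^{-1/2}\|(rf)'\|.
\end{equation}
In particular, a weakly convergent sequence of radial functions in $\hdot$ converges at every $r>0$.

Hardy's inequality states that the operator $h\mapsto\frac1r\int_0^rh$ has norm at most $2$ on $L^2_r$. Composing with a dilation, or taking the adjoint, we see that the order-preserving operators
$$
Hh(r)=\frac1{2r}\int_0^{2r}h(\rho)\,d\rho,\qquad Kh(r)=\int_r^\infty h(\rho)\,\frac{d\rho}{\rho}
$$
satisfy
\begin{equation}
\label{hardy}
\|Hh\|\leq\sqrt2\,\|h\|,\qquad\|Kh\|\leq2\|h\|.
\end{equation}
With \eqref{radial}, Hardy's inequality also gives, for radial $f\in\hdot$,
\begin{equation}
\label{hardy3}
\int_{\RR^3}\frac{f^2}{|x|^2}\,dx=4\pi\|f\|^2\leq4\|f\|_{\hdot}^2.
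\end{equation}

\subsection{Stationary solutions and Palais--Smale sequences}
For $f\in\hdot$ we set
$$\EEE(f)=\Delta f+f^5\in\hdual.$$
Neither $\|f\|_{\hdot}$ nor $\|\EEE(f)\|_{\hdual}$ changes when $f$ is replaced by $\mu^{1/2}f(\mu\,\cdot)$, $\mu>0$.

\begin{claim}
\label{C:ODE}
If $f\in\hdot\setminus\{0\}$ is radial and $\EEE(f)=0$, then $f=\pm W_\lambda$ for some $\lambda>0$.
\end{claim}

\begin{proof}
The Emden--Fowler transform $y(s)=e^{s/2}f(e^s)$ solves $y''=\frac14y-y^5$, and belongs to $H^1(\RR)$ by \eqref{radial} and \eqref{hardy3}. The quantity $(y')^2-\frac14y^2+\frac13y^6$ is constant and integrable, hence zero. At a point where $|y|$ is maximal we thus have $y'=0$ and $y^4=\frac34$. By uniqueness for the differential equation, $y$ is determined up to sign and translation. So $f$ is determined up to sign and scaling, and $W$ is one such function.
\end{proof}

\begin{lemma}
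\label{L:subtract}
Let $f_n\rightharpoonup f$ weakly in $\hdot$, with $f_n$ radial, and assume that $\EEE(f_n)$ converges strongly in $\hdual$. Then its limit is $\EEE(f)$, and $\EEE(f_n-f)\to0$ in $\hdual$.
\end{lemma}

\begin{proof}
By \eqref{radial}, $f_n\to f$ pointwise for $x\neq0$, and $|f_n|+|f|\leq C|x|^{-1/2}$. Since $|x|^{-5/2}$ is locally integrable, $\EEE(f_n)\to\EEE(f)$ as distributions, which identifies the limit. Next,
$$
e_n=\EEE(f_n)-\EEE(f)-\EEE(f_n-f)=f_n^5-f^5-(f_n-f)^5
$$
tends to $0$ pointwise, and $|x||e_n|\leq C|f|/|x|\in L^2$. By dominated convergence $|x|e_n\to0$ in $L^2$. By \eqref{hardy3} and duality, $e_n\to0$ in $\hdual$.
\end{proof}

\begin{lemma}
\label{L:PS}
Let $\{f_n\}_n$ be a bounded sequence of radial functions in $\hdot$ with $\EEE(f_n)\to0$ in $\hdual$. Along a subsequence, there are an integer $J\geq0$, signs $\iota_j$ and scales $\lambda_{j,n}>0$ such that
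$$
\Big\|f_n-\sum_{j=1}^J\iota_jW_{\lambda_{j,n}}\Big\|_{\hdot}\to0,\qquad\|f_n\|_{\hdot}^2\to J\|W\|_{\hdot}^2.
$$
\end{lemma}

\begin{proof}
We may assume that $\|f_n\|_{\hdot}^2$ has a limit $\ell$. If $\ell=0$, take $J=0$. If $\ell>0$, pair $\EEE(f_n)$ with $f_n$ and use \eqref{hardy3}:
$$
\|f_n\|_{\hdot}^2+o(1)=\int_{\RR^3}f_n^6\,dx\leq4\|f_n\|_{\hdot}^2\,\sup_{r>0}r^2f_n^4(r).
$$
Hence, for large $n$, there is $\mu_n>0$ with $\mu_n^{1/2}|f_n(\mu_n)|\geq\frac12$. A subsequence of $\mu_n^{1/2}f_n(\mu_n\,\cdot)$ has a weak limit $f$, and $|f(1)|\geq\frac12$. By Lemma \ref{L:subtract} and Claim \ref{C:ODE}, $f=\iota W_\lambda$ for some sign $\iota$ and some $\lambda>0$, and the sequence $f_n-\iota W_{\lambda\mu_n}$ again satisfies the hypotheses of the present lemma. By weak convergence, its squared norm tends to $\ell-\|W\|_{\hdot}^2$. We repeat the argument. Since the limit is nonnegative and drops by $\|W\|_{\hdot}^2$ each time, it reaches $0$ after finitely many steps.
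\end{proof}

\section{Strong limits for general radial type II solutions}
\label{S:general}

In this section we prove Theorem \ref{T:limits}. Let $u$ be a radial type II blow-up solution, and write $T=T_+$. The function $w=ru$ is continuous on $[0,T)\times[0,\infty)$, its first derivatives belong to $C^0([0,T),L^2_r)$, and
\begin{equation}
\label{eq_w}
\partial_t^2w-\partial_r^2w=ru^5\quad\text{on }(0,T)\times(0,\infty).
\end{equation}
By \eqref{radial},
\begin{equation}
\label{pointwise}
|u(t,r)|\leq Ar^{-1/2},\quad\text{where }A=\sup_{0\leq t<T}\big\|\,|\partial_rw(t)|+|\partial_tw(t)|\,\big\|<\infty.
\end{equation}
In this section $C$ denotes constants that depend only on $A$.

As $\|u(t)-u(t')\|_{L^2}\leq C|t-t'|$, the functions $u(t)$ converge as distributions when $t\to T$. They are bounded in $\hdot$, so there is a radial $v_0\in\hdot$ with
\begin{equation}
\label{def_v0}
u(t)\rightharpoonup v_0\text{ in }\hdot,\qquad u(t,r)\to v_0(r)\text{ for all }r>0.
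\end{equation}
For the rest of the section \emph{we set $u(t,r)=0$ when $t\notin[0,T)$}. This is only a notational device: \eqref{pointwise} now holds for all $t\in\RR$, and \eqref{eq_w} is used only for $0<t<T$.

\subsection{Integration along characteristics}
For $t\in[0,T)$ and $r>0$, let
$$
N_\pm(t,r)=\int_r^\infty\rho\,u^5\big(t\mp(\rho-r),\rho\big)\,d\rho,\qquad N_0(t,r)=\int_r^\infty\rho\,u^5(t,\rho)\,d\rho.
$$
The three integrands are bounded by $A^5\rho^{-3/2}$. By dominated convergence, these functions are continuous.

\begin{lemma}
\label{L:char}
There exist $g_+,g_-\in L^2(\RR)$ such that, for all $t\in[0,T)$ and almost all $r>0$,
\begin{equation}
\label{char}
(\partial_rw\pm\partial_tw)(t,r)=g_\pm(r\pm t)+N_\pm(t,r).
\end{equation}
\end{lemma}

\begin{proof}
On $(0,T)\times(0,\infty)$, the operator $\partial_r\mp\partial_t$ maps both $\partial_rw\pm\partial_tw$ and $N_\pm$ to $-ru^5$. Their difference is therefore a function of $r\pm t$ alone. As it is continuous in $t$ with values in $L^2_{\rm loc}(0,\infty)$, we get \eqref{char} for every $t\in[0,T)$, with $g_+\in L^2_{\rm loc}(0,\infty)$ and $g_-\in L^2_{\rm loc}(-T,\infty)$.

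Since $N_+(0,\cdot)=0$, we have $\|g_+\|\leq A$. Since $|N_-(t,r)|\leq A^5(T-t)r^{-3/2}$, letting $t\to T$ in \eqref{char} shows that the $L^2$ norm of $g_-$ on any compact subset of $(-T,\infty)$ is at most $A$. It remains to extend $g_\pm$ by zero.
\end{proof}

\subsection{A maximal Hardy inequality}
For $t\in[0,T)$, we measure the size and the oscillation of $u$ outside the light cone with vertex $(t,0)$ by
$$
M_t(r)=\sup_{|s|\leq r}|u(t+s,r)|,\qquad\omega_t(r)=\sup_{|s|\leq r}|u(t+s,r)-u(t,r)|.
$$
(It is enough to take $s/r$ rational, so these functions are measurable.) By \eqref{hardy3}, $u(t)$ is bounded in $L^2_r$. The next lemma says that the same is true of $M_t$, however large $A$ may be.

\begin{lemma}
\label{L:max}
For all $t\in[0,T)$ we have $\|M_t\|\leq C$. Consequently
\begin{equation}
\label{integrable}
\int_0^\infty rM_t^4(r)\,dr\leq A^2\|M_t\|^2\leq C.
\end{equation}
\end{lemma}

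\begin{proof}
Fix $t$, let $h=|\partial_rw(t)|+|\partial_tw(t)|$, and set
$$
m_\theta(r)=\sup_{|s|\leq\theta r}|u(t+s,r)|,\qquad0\leq\theta\leq1.
$$
Let $|s|\leq\theta r$ with $t+s\in[0,T)$. D'Alembert's formula for \eqref{eq_w} reads
\begin{multline*}
w(t+s,r)=\frac{w(t,r+s)+w(t,r-s)}{2}+\frac12\int_{r-s}^{r+s}\partial_tw(t,\rho)\,d\rho\\
+\frac12\iint_{\Gamma}\rho\,u^5(\tau,\rho)\,d\tau\,d\rho,
\end{multline*}
where $\Gamma$ is the triangle with vertices $(t+s,r)$ and $(t,r\pm s)$; the case $|s|=r$ is obtained by continuity. By \eqref{radial}, the sum of the first two terms is at most $\int_0^{2r}h$ in absolute value.

In the last term, substitute $\tau=t+\sigma\rho$ if $s\geq0$, and $\tau=t-\sigma\rho$ if $s<0$. On $\Gamma$ we have $0\leq\sigma\leq\theta$ and $\rho\leq2r$, because the convex set $\{|\tau-t|\leq\theta\rho,\ \rho\leq2r\}$ contains the three vertices. Moreover $d\tau\,d\rho=\rho\,d\sigma\,d\rho$, and $\rho^2|u(\tau,\rho)|^5\leq A^4m_\sigma(\rho)$ by \eqref{pointwise}. After division by $r$ we find
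\begin{equation}
\label{volterra}
m_\theta\leq2Hh+A^4\int_0^\theta Hm_\sigma\,d\sigma.
\end{equation}
We iterate \eqref{volterra}, starting from $m_\theta\leq Ar^{-1/2}$. Since $H(r^{-1/2})=\sqrt2\,r^{-1/2}$, induction on $n$ gives
$$
m_\theta\leq2\sum_{j=0}^{n-1}\frac{(A^4\theta)^j}{j!}H^{j+1}h+\frac{(\sqrt2A^4\theta)^n}{n!}\,Ar^{-1/2}.
$$
The last term tends to $0$ pointwise as $n\to\infty$. Taking $\theta=1$ and using \eqref{hardy}, we conclude that $\|M_t\|\leq2\sqrt2A\exp(\sqrt2A^4)$. Finally \eqref{integrable} holds because $rM_t^2\leq A^2$.
\end{proof}

\subsection{Control of the oscillation in time}

\begin{lemma}
\label{L:osc}
There are functions $D_t\in L^2_r$, $t\in[0,T)$, which converge in $L^2_r$ as $t\to T$, such that for all $t\in[0,T)$ and almost all $r>0$,
$$
\omega_t(r)\leq D_t(r),\qquad|N_\pm(t,r)-N_0(t,r)|\leq D_t(r).
$$
\end{lemma}

\begin{proof}
Fix $t\in[0,T)$ and define
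$$
k(r)=5rM_t^4(r),\qquad\Phi(r)=\int_r^\infty k(\rho)\,\omega_t(\rho)\,d\rho.
$$
By \eqref{pointwise}, $k\leq5A^4/r$ and $\omega_t\leq2Ar^{-1/2}$. So $\Phi$ is locally Lipschitz on $(0,\infty)$ and tends to $0$ at infinity.

\EMPH{Step 1. A linear inequality}
Let $\tau\in[0,T)$ with $|\tau-t|\leq r$. For $\rho\geq r$, the times $\tau\mp(\rho-r)$ lie within distance $\rho$ of $t$. Since $|\alpha^5-\beta^5|\leq5\max(|\alpha|,|\beta|)^4|\alpha-\beta|$, it follows that
\begin{equation}
\label{compare}
|N_\pm(\tau,r)-N_0(t,r)|\leq\Phi(r).
\end{equation}
In particular $|N_+(\tau,r)-N_-(\tau,r)|\leq2\Phi(r)$. Subtracting the two identities \eqref{char}, we obtain for almost all such $(\tau,r)$
\begin{equation}
\label{bound_dtw}
r|\partial_tu(\tau,r)|\leq\tfrac12|g_+(r+\tau)|+\tfrac12|g_-(r-\tau)|+\Phi(r).
\end{equation}
For almost every $r$, the function $u(\cdot,r)$ is absolutely continuous on $[0,T)$. Its extension by zero has jumps of size $|u_0(r)|$ at time $0$ and $|v_0(r)|$ at time $T$. Hence
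$$
\omega_t(r)\leq|u_0(r)|+|v_0(r)|+\int_{[t-r,t+r]\cap[0,T)}|\partial_tu(\tau,r)|\,d\tau.
$$
Insert \eqref{bound_dtw}, and use the variable $\rho=r\pm(\tau-t)\in[0,2r]$ in the term containing $g_\pm$. This yields, almost everywhere,
\begin{equation}
\label{linear}
\omega_t\leq G_t+2\Phi,
\end{equation}
where
$$
G_t=|u_0|+|v_0|+H\big(|g_+(\cdot+t)|+|g_-(\cdot-t)|\big).
$$
By \eqref{hardy}, \eqref{hardy3} and the continuity of translations in $L^2(\RR)$, $G_t$ belongs to $L^2_r$ and converges in this space as $t\to T$.

\EMPH{Step 2. Gronwall argument in $r$}
By \eqref{linear}, $-\Phi'=k\omega_t\leq kG_t+2k\Phi$. Let $\kappa(r)=2\int_0^rk$. By \eqref{integrable}, $0\leq\kappa\leq C$, and so
$$
-\big(e^\kappa\Phi\big)'\leq e^\kappa kG_t\leq\frac{C}{r}\,G_t.
$$
Integration from $r$ to $\infty$ gives $\Phi\leq CKG_t$. Set $D_t=G_t+2CKG_t$, which converges in $L^2_r$ by \eqref{hardy}. The two required bounds follow from \eqref{linear}, and from \eqref{compare} with $\tau=t$.
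\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{T:limits}]
We use dominated convergence with a varying majorant: if $|h_n|\leq d_n$, $h_n\to h$ almost everywhere and $d_n\to d$ in $L^2_r$, then $h_n\to h$ in $L^2_r$. (Apply Fatou's lemma to $2d_n^2+2d^2-|h_n-h|^2$.)

By \eqref{def_v0}, for each $\rho>0$ the function $u(\cdot,\rho)$ has a limit from the left at every real time. Thus the integrands defining $N_\pm(t,r)$ and $N_0(t,r)$ converge pointwise as $t\to T$. As they are bounded by $A^5\rho^{-3/2}$, the three integrals converge for every $r>0$. By Lemma \ref{L:osc}, $N_\pm(t)-N_0(t)$ then converges in $L^2_r$. By \eqref{char}, so does
$$
\partial_rw(t)-N_0(t)\pm\partial_tw(t)=g_\pm(\cdot\pm t)+N_\pm(t)-N_0(t),
$$
for both signs. Therefore $\partial_tw(t)$ and $\partial_rw(t)-N_0(t)$ converge in $L^2_r$.

The first of these two facts means that $\partial_tu(t)$ has a limit $v_1$ in $L^2$. With \eqref{def_v0}, this is \eqref{lim_u}. The second implies that the radial distributions $\EEE(u(t))$ satisfy the Cauchy criterion in $\hdual$, which is \eqref{lim_E}. Indeed $\partial_rN_0=-ru^5$, so for every radial $\varphi\in C_0^\infty(\RR^3)$,
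$$
\big\langle\EEE(u(t)),\varphi\big\rangle=-4\pi\int_0^\infty\big(\partial_rw(t)-N_0(t)\big)\,(r\varphi)'\,dr,
$$
and $4\pi\|(r\varphi)'\|^2=\|\varphi\|_{\hdot}^2$.

Finally, if $r>T-t$ then $|u(t,r)-v_0(r)|\leq\omega_t(r)$, by \eqref{def_v0} and the definition of $\omega_t$. So $\mathbf{1}_{\{r>T-t\}}(u(t)-v_0)$ is dominated by $D_t$, and it tends to $0$ pointwise. Hence it tends to $0$ in $L^2_r$, which is \eqref{lim_ext}.
\end{proof}

\section{Proof of the main result}
\label{S:proof}

Let $u$ be as in Theorem \ref{T:main} and let $(v_0,v_1)$ be given by Theorem \ref{T:limits}. Let $v$ be the solution with data $(v_0,v_1)$ at time $T_+$, provided by Proposition \ref{P:local}, and put
$$a(t)=u(t)-v_0.$$
As $t\to T_+$, we have $v(t)\to v_0$ in $\hdot$, while $\partial_tv(t)$ and $\partial_tu(t)$ both tend to $v_1$ in $L^2$. Thus \eqref{dev_u} amounts to
\begin{equation}
\label{goal}
\big\|a(t)-\iota_0W_{\lambda(t)}\big\|_{\hdot}\longrightarrow0.
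\end{equation}

\EMPH{Step 1. There is exactly one bubble}
Let $t_n\to T_+$ be any sequence. By \eqref{lim_u}, \eqref{lim_E} and Lemma \ref{L:subtract}, $\EEE(a(t_n))\to0$ in $\hdual$. We apply Lemma \ref{L:PS} to $a(t_n)$. Along the subsequence that it provides, weak convergence and \eqref{bound} give
$$
J\|W\|_{\hdot}^2=\lim_{n\to\infty}\|a(t_n)\|_{\hdot}^2=\lim_{n\to\infty}\|u(t_n)\|_{\hdot}^2-\|v_0\|_{\hdot}^2<2\|W\|_{\hdot}^2.
$$
So $J\leq1$. If $J$ were $0$, then $(u(t_n),\partial_tu(t_n))$ would converge strongly to $(v_0,v_1)$. By Proposition \ref{P:local}, $u$ would then exist up to the time $t_n+\delta$, which exceeds $T_+$ for large $n$. Hence $J=1$: every sequence $t_n\to T_+$ has a subsequence along which
\begin{equation}
\label{one_bubble}
\big\|a(t_n)-\iota W_{\lambda_n}\big\|_{\hdot}\to0
\end{equation}
for some sign $\iota$ and some $\lambda_n>0$. In particular $\|a(t)\|_{\hdot}\to\|W\|_{\hdot}$ as $t\to T_+$.

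\EMPH{Step 2. Choice of the scale and of the sign}
Let $c=\int e^{-|x|}|\nabla W|^2dx$, so that $0<c<\|W\|_{\hdot}^2$. If $f\in\hdot$ and $\|f\|_{\hdot}^2>c$, the integral
$$
\int_{\RR^3}e^{-|x|/\mu}|\nabla f|^2\,dx
$$
increases strictly from $0$ to $\|f\|_{\hdot}^2$ as $\mu$ runs through $(0,\infty)$, and it is continuous in $(f,\mu)$. It therefore equals $c$ for exactly one value $\mu=\Lambda(f)$, which depends continuously on $f$. Moreover $\Lambda(\pm W)=1$ and $\Lambda\big(\nu^{1/2}f(\nu\,\cdot)\big)=\Lambda(f)/\nu$ for $\nu>0$.

By Step 1, $\lambda(t)=\Lambda(a(t))$ is defined and continuous on some interval $[t_*,T_+)$. We set $\lambda(t)=\lambda(t_*)$ for $t<t_*$, and
$$
b(t)=\lambda(t)^{1/2}a\big(t,\lambda(t)\,\cdot\big).
$$
Whenever \eqref{one_bubble} holds,
$$
\frac{\lambda(t_n)}{\lambda_n}=\Lambda\big(\lambda_n^{1/2}a(t_n,\lambda_n\,\cdot)\big)\longrightarrow\Lambda(\iota W)=1,
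$$
and hence $b(t_n)\to\iota W$ in $\hdot$. By Step 1, the distance from $b(t)$ to the two-point set $\{W,-W\}$ thus tends to $0$ as $t\to T_+$. Since $b$ is a continuous curve in $\hdot$, it converges to one of these two points, say $\iota_0W$. This is \eqref{goal}.

\EMPH{Step 3. The concentration is faster than self-similar}
Let $R(t)=(T_+-t)/\lambda(t)$. By Step 2, \eqref{hardy3}, a change of variables and \eqref{lim_ext},
$$
\int_{|x|>R(t)}\frac{W^2}{|x|^2}\,dx=\int_{|x|>R(t)}\frac{b^2(t)}{|x|^2}\,dx+o(1)=\int_{|x|>T_+-t}\frac{a^2(t)}{|x|^2}\,dx+o(1)\longrightarrow0.
$$
As $W$ is positive everywhere, $R(t)\to\infty$. This proves \eqref{lambda_small} and completes the proof of Theorem \ref{T:main}.
\qed

\begin{thebibliography}{DKM12b}

\bibitem[BG99]{BaGe99}
H.~Bahouri and P.~G\'erard, \emph{High frequency approximation of solutions to critical nonlinear wave equations}, Amer. J. Math. \textbf{121} (1999), 131--175.

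\bibitem[BL83]{BrLi83}
H.~Brezis and E.~Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem[DKM11]{DKM11}
T.~Duyckaerts, C.~Kenig and F.~Merle, \emph{Universality of blow-up profile for small radial type II blow-up solutions of the energy-critical wave equation}, J. Eur. Math. Soc. \textbf{13} (2011), 533--599. arXiv:0910.2594.

\bibitem[DKM12a]{DKM12a}
T.~Duyckaerts, C.~Kenig and F.~Merle, \emph{Universality of the blow-up profile for small type II blow-up solutions of the energy-critical wave equation: the nonradial case}, J. Eur. Math. Soc. \textbf{14} (2012), 1389--1454.

\bibitem[DKM12b]{DKM12b}
T.~Duyckaerts, C.~Kenig and F.~Merle, \emph{Profiles of bounded radial solutions of the focusing, energy-critical wave equation}, Geom. Funct. Anal. \textbf{22} (2012), 639--698. arXiv:1201.4986.

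\bibitem[DKM13]{DKM13}
T.~Duyckaerts, C.~Kenig and F.~Merle, \emph{Classification of radial solutions of the focusing, energy-critical wave equation}, Camb. J. Math. \textbf{1} (2013), 75--144. arXiv:1204.0031.

\bibitem[DKM23]{DKM23}
T.~Duyckaerts, C.~Kenig and F.~Merle, \emph{Soliton resolution for the radial critical wave equation in all odd space dimensions}, Acta Math. \textbf{230} (2023), 1--92. arXiv:1912.07664.

\bibitem[DM08]{DuMe08}
T.~Duyckaerts and F.~Merle, \emph{Dynamics of threshold solutions for energy-critical wave equation}, Int. Math. Res. Pap. (2008), Art. ID rpn002.

\bibitem[JL23]{JeLa23}
J.~Jendrej and A.~Lawrie, \emph{Soliton resolution for the energy-critical nonlinear wave equation in the radial case}, Ann. PDE \textbf{9} (2023). arXiv:2203.09614.

\bibitem[KM08]{KeMe08}
C.~Kenig and F.~Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical focusing non-linear wave equation}, Acta Math. \textbf{201} (2008), 147--212.

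\bibitem[KM11]{KeMe11}
C.~Kenig and F.~Merle, \emph{Nondispersive radial solutions to energy supercritical non-linear wave equations, with applications}, Amer. J. Math. \textbf{133} (2011), 1029--1065. arXiv:0810.4834.

\bibitem[KlM93]{KlMa93}
S.~Klainerman and M.~Machedon, \emph{Space-time estimates for null forms and the local existence theorem}, Comm. Pure Appl. Math. \textbf{46} (1993), 1221--1268.

\bibitem[KST09]{KrScTa09}
J.~Krieger, W.~Schlag and D.~Tataru, \emph{Slow blow-up solutions for the $H^1(\RR^3)$ critical focusing semilinear wave equation}, Duke Math. J. \textbf{147} (2009), 1--53.

\bibitem[Sh]{ShenDyn}
R.~Shen, \emph{Dynamics of 3D focusing, energy-critical wave equation with radial data}, preprint.

\bibitem[Sh26]{Shen26}
R.~Shen, \emph{Nonexistence of multi-bubble radial solutions to the 3D energy critical wave equation}, preprint (2026). arXiv:2603.21602.

\bibitem[St84]{St84}
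M.~Struwe, \emph{A global compactness result for elliptic boundary value problems involving limiting nonlinearities}, Math. Z. \textbf{187} (1984), 511--517.

\end{thebibliography}

\end{document}
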